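\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{alg}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ent}{\operatorname{Ent}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title{Reweighted LP Decoding Achieves Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear programming (LP) decoding of an LDPC code with check degree $k$ cannot correct more than a fraction $1/k$ of errors, which keeps it away from the capacity of the binary symmetric channel. We show that reweighting the objective function removes this obstruction. For regular codes with variable degree proportional to $\log k$, the two-step decoder of Khajehnejad \textit{et al.} asymptotically attains the belief propagation threshold, which can exceed the LP threshold by an arbitrarily large factor. Applying the same step to one degree class at a time achieves capacity at high rates: for small crossover probability $p$, redundancy $(1+\eps)h(p)$ is reached with $O(\eps^{-1}\log^2(1/\eps))$ linear programs. Both results come from a description of the LP optimum in the regime where LP decoding fails. We also give a randomized reweighting rule that achieves capacity for every $p$, with a number of programs independent of the block length.
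\end{abstract}

\section{Introduction}

Feldman, Wainwright and Karger \cite{FWK} proposed to decode a binary linear code by minimizing a linear cost over a relaxation of its convex hull. For low-density parity-check (LDPC) codes this LP decoder corrects a constant fraction of errors \cite{FMSSW,DDKW,ADS}. On the binary symmetric channel (BSC), however, it meets a hard limit. If the checks have degree $k$, it fails once the fraction of errors exceeds $1/k$ \cite{VK}. Up to a constant factor, this limit survives a linear number of rounds of the Sherali--Adams hierarchy \cite{GL}.

Khajehnejad, Dimakis, Hassibi, Vigoda and Bradley \cite{KDHVB} kept the polytope and changed the cost. Their decoder finds the bits on which the LP optimum deviates most from the received word, reverses the sign of their weights, and solves a second program. They proved that this improves a particular lower bound on the threshold, and they noted that the gain might come from the proof technique alone. Liu and Draper \cite{LD} gave a guarantee of the same kind for another rule. These results do not say how far reweighting can go.

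We show that it goes all the way to capacity. Let $h$ denote the binary entropy.
\begin{enumerate}
\item \emph{Two programs match belief propagation} (Theorem \ref{thm:two}). Consider $(d,k)$-regular codes with $d\to\infty$ and $(\ln k)/d\to\theta>0$. The decoder of \cite{KDHVB} corrects a fraction $(\alpha_\theta-o(1))/k$ of random errors, where
\[
e^{-2\alpha_\theta}\ln\coth\alpha_\theta=\theta ,
\]
and belief propagation (BP) does no better. As $\theta\to0$, the gain over the actual LP threshold is at least $\alpha_\theta\sim\frac14\ln(1/\theta)$.
\item \emph{Repeating the step achieves capacity at high rates} (Theorem \ref{thm:cap}). For small $p$ there are check-regular LDPC codes of rate at least $1-(1+\eps)h(p)$ that are decoded by $O(\eps^{-1}\log^2(1/\eps))$ programs. With plain LP decoding, no check-regular code has rate above $1-1.01\,h(p)$.
\item \emph{Randomized reweighting achieves capacity for every $p$} (Theorem \ref{thm:all}). The weight of a bit depends only on its own earlier deviations, its own coin tosses and a fixed schedule.
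\end{enumerate}

The main work lies in Theorem \ref{thm:dev}, which describes the LP optimum when it is not the transmitted codeword. The optimum must repair every unsatisfied check. We prove that it does so by moving almost all flipped bits by a common positive amount, and by spreading the rest of the repair thinly over many correct bits. The largest deviations therefore identify the errors. This holds for every optimal solution, at noise levels far above the LP threshold.

Our results are asymptotic, need large degrees, and concern random errors. They measure the power of reweighting and do not improve on the running time of message passing. In the regime of the first two results, counting unsatisfied checks would also locate the errors; what we prove is that the LP optimum loses none of this information. The third result is of a different nature. It uses linear programs to emulate BP, and then relies on the spatial coupling theorem of \cite{KRU}.

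\section{Basic Definitions}

A factor graph has $n$ variable nodes (bits), $m$ checks and parity check matrix $H$. Bit $i$ has degree $d_i$, and $d(T)=\sum_{i\in T}d_i$. The set of checks adjacent to $T$ is $N(T)$. Sums and products over the neighbors $N(i)$ or $N(j)$ of a single node count parallel edges with multiplicity.

The $(d,k)$-regular ensemble is the configuration model, in which $dn=km$ edge sockets are matched uniformly at random. An event holds \emph{with high probability} (w.h.p.) if its probability tends to one as $m\to\infty$ with the degrees fixed. Such statements remain true if the graph is conditioned to be simple. A \emph{local count} is a sum over nodes of a bounded function of a neighborhood of bounded radius. We use the standard fact that w.h.p.\ a local count is within $o(m)$ of its mean \cite{RU}.

For $s\in\{0,1\}^m$, let $\cP(s)$ be the set of $z\in[0,1]^n$ such that, for each check $j$, the vector $(z_i)_{i\in N(j)}$ lies in the convex hull of the binary vectors of parity $s_j$. Equivalently \cite{FWK},
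\begin{equation}\label{eq:facets}
(z_i)_{i\in N(j)}\text{ has $\ell_1$ distance at least $1$ from every binary vector of parity $1-s_j$.}
\end{equation}
The fundamental polytope is $\cP=\cP(0)$. It lies in the fundamental cone $\cK$, which consists of the vectors $\omega\ge0$ such that, at every check, each entry is at most the sum of the others.

Let $y$ be the received word, $S$ the set of flipped bits, $e=1_S$, and $s=Hy=He$. The \emph{deviation} of $x\in\cP$ is $z=|x-y|$, taken coordinatewise. This map sends $\cP$ onto $\cP(s)$ and the transmitted codeword to $e$. Moreover $|z-e|\in\cP$ for all $z\in\cP(s)$. The program with weights $\lambda$ is
\[
\mathrm{LP}(\lambda):\qquad \text{minimize }\sum_i\lambda_iz_i\quad\text{subject to } z\in\cP(s).
\]
A weight $+\infty$ or $-\infty$ freezes $z_i$ at $0$ or $1$ respectively. Plain LP decoding is $\lambda\equiv1$. A \emph{reweighted LP decoder} solves a sequence of such programs, and sees $y$ only through their solutions. It succeeds if $e$ is the unique minimizer of the last one.

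We write $D(\cdot\|\cdot)$ for relative entropy in nats, while $h$ is measured in bits. With $q=(1-e^{-2\alpha})/2$, put
\[
I(\alpha)=D(1-q\,\|\,q)=e^{-2\alpha}\ln\coth\alpha .
\]
This function decreases continuously from $\infty$ to $0$. It is the derivative of $h(q)\ln2$ with respect to $\alpha$, so
\begin{equation}\label{eq:area}
\int_0^\infty I(\alpha)\,d\alpha=\ln 2 .
\end{equation}

\section{Background}\label{sec:background}

Suppose that all checks have degree $k$. The vector equal to $1$ on $S$ and to $1/(k-1)$ elsewhere lies in $\cK$, and it shows that plain LP decoding fails when $|S|>n/k$ \cite{VK}. On the other hand, reliable decoding at rate $R$ requires
\[
h(p)\le(1-R)\,h\Bigl(\frac{1-(1-2p)^k}{2}\Bigr),
\]
by Gallager's bound \cite{Gal}. Since $h((1-e^{-2})/2)<0.987$, the two facts together force $1-R\ge1.01\,h(p)$ for small $p$. Under suitable conditions, neither redundant checks \cite{BA} nor spatial coupling \cite{BGU} raise the LP threshold.

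Feldman and Stein \cite{FS} achieved capacity with a single linear program by leaving the class of LDPC codes. Their constraints are large local codes, and their relaxation uses the exact convex hull of each of these. We use single parity checks throughout.

Under BP decoding, capacity is achieved by the theorem of Kudekar, Richardson and Urbanke \cite{KRU}, which we use in the following form. For every $p\in(0,1/2)$ and $\eps>0$ there is a spatially coupled $(d,k)$ ensemble, with $k>d\ge6$ and design rate at least $1-h(p)-\eps$, whose density evolution on the BSC$(p)$ converges to zero error. Jian, Pfister and Narayanan \cite{JPN} approached capacity at high rates by hard-decision decoding of coupled codes with BCH constraints. We adopt their criterion, which compares the redundancy $1-R$ with $h(p)$.

Several ideas below come from elsewhere. Reweighting was developed for compressed sensing in \cite{CWB}. Decoding groups of unequal strength in succession is the principle of sparse superposition codes \cite{JB}, and a similar weighting of evidence appears in optimal group testing \cite{CGHL}. The approximation of a random polytope by a relative entropy ball goes back to Dyer, F\"uredi and McDiarmid \cite{DFM}. Appendix \ref{app:poisson} uses Maurey's random rounding \cite{Pis}. Representing BP messages by random bits is stochastic decoding \cite{GR}.

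\section{Robustness of the Last Program}

Each of our decoders first finds a set $L$ that is close to $S$. It then solves the \emph{last program}, with weights $-d_i$ on $L$ and $d_i$ elsewhere. This section shows that the last program removes the remaining errors. The argument is a variant for irregular graphs of the expansion argument of \cite{FMSSW}, stated as a fundamental cone property in the sense of \cite{KDHVB}.

\begin{definition}
A factor graph is $\gamma$-expanding if $|N(T)|\ge\frac45d(T)$ whenever $d(T)\le\gamma m$.
\end{definition}

\begin{lem}\label{lem:fcp}
Let the graph be $\gamma$-expanding, and let $A$ be a set of bits with $2d(A)+\max_id_i\le\gamma m$. Then
\[
3\sum_{i\in A}d_i\omega_i\le2\sum_{i\notin A}d_i\omega_i\qquad\text{for all }\omega\in\cK .
\]
In particular, if $A=L\triangle S$, then $e$ is the unique minimizer of the last program.
\end{lem}

\begin{proof}
Write $\|\omega_T\|=\sum_{i\in T}d_i\omega_i$. Let $A'$ be the set of bits $i\notin A$ with more than $\frac25d_i$ edges into $N(A)$. If $d(A')>d(A)$, choose $A''\subseteq A'$ with $d(A)<d(A'')\le d(A)+\max_id_i$. Then
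\[
|N(A\cup A'')|\le d(A)+\tfrac35d(A'')<\tfrac45d(A\cup A''),
\]
which contradicts expansion. So $T=A\cup A'$ has $d(T)\le\gamma m$.

Let $M_j$ and $\Sigma_j$ be the maximum and the sum of $\omega_i$ over the edges from $T$ to check $j$, both zero if there is no such edge. Applying expansion to the level sets of $\omega$ in $T$ and in $A$, and integrating over the level, gives
\[
\sum_j(\Sigma_j-M_j)\le\tfrac15\|\omega_T\|,\qquad \sum_{j\in N(A)}M_j\ge\tfrac45\|\omega_A\| .
\]
Since $\omega\in\cK$, we have $M_j\le(\Sigma_j-M_j)+\sum_{i\in N(j)\setminus T}\omega_i$. Summing over $j\in N(A)$ gives $4\|\omega_A\|\le\|\omega_T\|+2\|\omega_{T^c}\|$, which implies the inequality.

For the last claim, put $\omega=|z-e|\in\cK$. The cost of $z$ exceeds that of $e$ by $\|\omega_{A^c}\|-\|\omega_A\|$, and this is positive unless $\omega=0$.
\end{proof}

\begin{lem}\label{lem:exp}
For every $\Theta\ge1$ there is $\gamma>0$ with the following property. Suppose the bit degrees lie in $[d,\Theta d]$, with $d\ge6$ and $nd/m\le e^{\Theta d}$. Suppose that when edges are revealed one at a time, each of the first $m/\Theta$ lands on any given check with conditional probability at most $\Theta/m$. Then w.h.p.\ the graph is $\gamma$-expanding.
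\end{lem}

\begin{proof}
Let $T$ have $v$ bits and $d(T)\le\gamma m$, and put $x=vd/m\le\gamma$. If $T$ does not expand, more than $d(T)/5$ of its edges land on checks that were already hit. For small $\gamma$ this has probability at most
\[
2^{d(T)}\bigl(\Theta d(T)/m\bigr)^{d(T)/5}\le(32\Theta^2x)^{vd/5}.
\]
There are at most $(e^{1+\Theta d}/x)^v$ such sets. Since $d/5-1\ge d/30$, the product of the two bounds is at most $x^{v/10}$ when $\gamma$ is small in terms of $\Theta$. The sum over $v\ge 1$ tends to zero.
\end{proof}

\section{Analysis of LP Deviations}\label{sec:dev}

\subsection{Pseudocodewords That Locate the Errors}

In this section the graph is $(d,k)$-regular and $S$ is a set of bits. We do not assume that $s=H1_S$, because later the syndrome will also contain errors from other parts of a larger code. Let $r_j$ be the number of edges from $S$ to check $j$, and let $b_j=s_j+r_j\bmod2$. The \emph{class} of check $j$ is $(r_j,b_j)$. Let $J_c$ be the set of checks of class $c$, and let $d_{i,c}$ be the number of edges from bit $i$ to $J_c$.

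Fix $\alpha>0$, $\beta\in[0,1/2)$ and $\theta>0$. Let $\pi$ be the law of $c=(r,b)$, where $r$ is Poisson$(\alpha)$ and $b$ is an independent Bernoulli$(\beta)$ variable. Expectations of functions of the class are taken under $\pi$. Put $\pi^+(c)=r\pi(c)/\alpha$ and $q=\Prob(r+b\text{ is odd})$, so that
\[
1-2q=(1-2\beta)e^{-2\alpha}.
\]

\begin{definition}
The \emph{data} consist of $d$, $k$, $m$, the set $S$, the edges at $S$, and $s$. They are \emph{$\eta$-typical} if each of the following is at most $\eta$:
\[
\frac1d,\qquad\Bigl|\frac{\ln k}d-\theta\Bigr|,\qquad\Bigl|\frac{d|S|}m-\alpha\Bigr|,\qquad\sum_c\Bigl|\frac{|J_c|}m-\pi(c)\Bigr|,\qquad\frac1m\sum_{i\in S}\sum_c|d_{i,c}-d\pi^+(c)| .
\]
\end{definition}

\begin{thm}\label{thm:dev}
Suppose that $\theta<D(1-q\,\|\,q)$. There is $t>0$ such that for every $\eps>0$ there is $\eta>0$ with the following property. Fix $\eta$-typical data and match the remaining sockets uniformly at random. Then w.h.p., uniformly in the data for given $d$ and $k$, every minimizer $z$ of $\sum_iz_i$ over $\cP(s)$ satisfies
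\[
|\{i\in S:z_i<t\}|\le\eps\,\frac md\qquad\text{and}\qquad\sum_{i\notin S}z_i^2\le\eps\,\frac md .
\]
\end{thm}

It follows that $\{i:z_i\ge t\}$ differs from $S$ in at most $(1+t^{-2})\eps m/d$ places. If $L$ indexes the $|L|$ largest entries of $z$, with ties broken arbitrarily, then one of $L$ and $\{i:z_i\ge t\}$ contains the other. Hence
\begin{equation}\label{eq:top}
|L\triangle S|\le2(1+t^{-2})\,\eps\,\frac md+\bigl||L|-|S|\bigr| .
\end{equation}

In the rest of this section and in Appendices \ref{app:primal} and \ref{app:poisson}, $o(1)$ denotes a quantity whose upper limit as $m\to\infty$ tends to zero with $\eta$, when all other constants are held fixed. Constants in $O(\cdot)$ do not depend on $\eta$, $d$, $k$ or $m$.

Given the data, any fixed number of edges at bits outside $S$ have asymptotically independent endpoints as $m\to\infty$, with law
\[
\rho_j=\frac{k-r_j}{km-d|S|}.
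\]
The class of a check drawn from $\rho$ has law within $o(1)$ of $\pi$ in total variation.

\subsection{The Limiting Program}

Let $\ell_j=\sum_{i\in N(j)\setminus S}z_i$ be the \emph{load} that the bits outside $S$ put on check $j$. Applying \eqref{eq:facets} to the zero vector and to the indicator of $S$ shows that every $z\in\cP(s)$ satisfies
\begin{align}
\sum_{i\in N(j)\cap S}z_i+\ell_j&\ge1&&\text{if }s_j=1,\label{eq:U}\\
\sum_{i\in N(j)\cap S}(1-z_i)+\ell_j&\ge1&&\text{if }b_j=1.\label{eq:B}
\end{align}
If $z$ equals $a$ on $S$, a check of class $c=(r,b)$ therefore needs a load of at least
\[
g_c(a)=\max\bigl\{0,\ s_c(1-ra),\ b\,(1-r(1-a))\bigr\},\qquad s_c=r+b\bmod2 .
\]
For a bounded function $\mu\ge0$ of the class with $\E\mu>0$, let $\Ent(\mu)=D(\nu\|\pi)$, where $\nu=\pi\mu/\E\mu$.

There are about $e^{\theta d}$ bits per check, and a fraction of about $e^{-d\Ent(\mu)}$ of them see classes with frequencies $\nu$. This suggests that a load profile $\mu$ can be supplied, at cost $(m/d)\E\mu$, exactly when $\Ent(\mu)\le\theta$. The next lemma solves the resulting program and its dual.

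\begin{definition}
A \emph{price system} consists of a number $\tau>0$ and a bounded function $\varphi\ge0$ of the class, vanishing off the support of $\pi$, such that
\[
\ln\E e^{\tau\varphi}=\tau-\theta .
\]
It also specifies, for each class with $\varphi_c>0$, one of the inequalities \eqref{eq:U}, \eqref{eq:B} that applies to this class. We write the chosen inequality as
\[
\Delta_j:=\sigma_c\sum_{i\in N(j)\cap S}z_i+\ell_j-u_c\ge0,
\]
where $(\sigma_c,u_c)$ is $(1,1)$ or $(-1,1-r)$. The \emph{slope} of the system is $F=\alpha-\E[\varphi\sigma r]$, and its \emph{line} is the function $a\mapsto\E[\varphi u]+Fa$.
\end{definition}

\begin{lem}\label{lem:limit}
Suppose that $\theta<D(1-q\,\|\,q)$. There are a continuous function $V$ on $[0,1]$ and a point $a^*\in(0,1]$, with $V(a^*)<V(0)$, such that the following hold.
\begin{enumerate}
\item[(i)] For each $a\in(0,1)$ there is $\mu$ with $g(a)\le\mu\le1$, $\inf\mu>0$, $\Ent(\mu)=\theta$ and $\alpha a+\E\mu=V(a)$.
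\item[(ii)] There is a price system with $u\equiv1$, slope $F_0<0$ and line $V(0)+F_0a$.
\item[(iii)] There is a price system whose line is at least $V(a^*)$ on $[0,1]$, and whose support is finite and contains the class $(1,0)$.
\end{enumerate}
\end{lem}

The proof is in Appendix \ref{app:limit}.

\subsection{Primal and Dual Bounds}

The first bound is proved in Appendix \ref{app:primal} by constructing a point of $\cP(s)$.

\begin{lem}\label{lem:primal}
W.h.p., $\min_{z\in\cP(s)}\sum_iz_i\le(V(a^*)+o(1))\,m/d$.
\end{lem}

For the dual bound, fix either price system of Lemma \ref{lem:limit}. Write $\varphi_j$, $\sigma_j$, $u_j$ for its values at the class of check $j$. Define the \emph{score} of a bit by
\[
X_i=\frac1d\sum_{j\in N(i)}\varphi_j\quad(i\notin S),\qquad X_i=\frac1d\sum_{j\in N(i)}\varphi_j\sigma_j\quad(i\in S).
\]
Let $W_\zeta=\{i\notin S:X_i\ge1-\zeta\}$, and let $\bar z$ be the average of $z$ over $S$.

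\begin{lem}\label{lem:dual}
Fix $B,\zeta>0$. For small $\eta$, w.h.p.\ $|W_\zeta|\le(m/d)e^{2\tau\zeta d}$. Also, w.h.p.\ every $z\in\cP(s)$ with $\sum_iz_i\le Bm/d$ satisfies
\begin{equation}\label{eq:dual}
\frac dm\sum_iz_i\ \ge\ \E[\varphi u]+F\bar z+\frac1m\sum_j\varphi_j\Delta_j+\frac dm\sum_{i\notin S}z_i(1-X_i)_+-o(1).
\end{equation}
\end{lem}

\begin{proof}
For $i\notin S$, the mean of $e^{\tau dX_i}$ is $e^{d(\tau-\theta+o(1))}$. Also $n=(m/d)e^{d(\theta+o(1))}$. By Markov's inequality and concentration of local counts, for each fixed $x$, w.h.p.
\begin{equation}\label{eq:chernoff}
|\{i\notin S:X_i\ge x\}|\le\frac md\,e^{d(\tau(1-x)+o(1))}.
\end{equation}
Taking $x=1-\zeta$ gives the first claim. Taking $x=1+\zeta'$, and using that scores are bounded and $z_i\le1$, gives
\[
\sum_{i\notin S}z_i(X_i-1)_+\le(B\zeta'+o(1))\,m/d .
\]
Since $\zeta'>0$ is arbitrary, this sum is $o(m/d)$.

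By the definition of the scores, $\sum_iz_iX_i=\frac1d\sum_j\varphi_j(u_j+\Delta_j)$. The function $\varphi u$ is bounded, so typicality gives $\frac1m\sum_j\varphi_ju_j=\E[\varphi u]+o(1)$. The last typicality condition gives
\[
\sum_{i\in S}\bigl|X_i-\E[\varphi\sigma r]/\alpha\bigr|=o(m/d),\qquad\text{hence}\qquad\frac dm\sum_{i\in S}z_i(1-X_i)=F\bar z+o(1).
\]
Substituting these estimates in $\sum_iz_i=\sum_iz_iX_i+\sum_iz_i(1-X_i)$ proves \eqref{eq:dual}.
\end{proof}

\subsection{Tight Checks Rule Out Large Deviations on Correct Bits}

The two bounds match, so at an optimum the priced checks are nearly tight and the load comes from $W_\zeta$. The set $W_\zeta$ is too small to allow an unusually even choice of bits, so its load fluctuates at least as much as a Poisson sum. Tightness leaves no room for such fluctuations. The next lemma, proved in Appendix \ref{app:poisson}, makes this precise.

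Use the price system of Lemma \ref{lem:limit}(iii), and fix a class $c$ with $\varphi_c>0$. Write $J=J_c$ and $W=W_\zeta$. For $j\in J$ put
\[
Y_j=\sigma_c\sum_{i\in N(j)\cap S}z_i-u_c,\qquad\ell^W_j=\sum_{i\in N(j)\cap W}z_i .
\]
Note that $|Y_j|$ is bounded by a constant depending only on $c$.

\begin{lem}\label{lem:poisson}
Fix $B\ge1$ and $\eps'>0$. If $\zeta>0$ is small enough, and then $\eta$ is small enough, w.h.p.\ every $z\in[0,1]^n$ with $\sum_iz_i\le Bm/d$ satisfies
\begin{equation}\label{eq:poisson}
\avg_{j\in J}e^{-Y_j-\ell_j^W}\ \ge\ \Bigl(\avg_{j\in J}e^{-Y_j}\Bigr)\exp\Bigl(-\frac1{|J|}\sum_{i\in W}d_{i,c}(1-e^{-z_i})\Bigr)-\eps' .
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:dev}]
Let $z$ be any minimizer. By Lemma \ref{lem:primal} we may take $B=V(a^*)+1$. Apply \eqref{eq:dual} with the price system (ii), and compare with Lemma \ref{lem:primal}. This gives $V(0)+F_0\bar z\le V(a^*)+o(1)$. So for small $\eta$,
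\[
\bar z\ge2t,\qquad\text{where }t=\frac{V(0)-V(a^*)}{3|F_0|}>0 .
\]
The same comparison with the price system (iii) gives
\begin{equation}\label{eq:slack}
\sum_j\varphi_j\Delta_j=o(m),\qquad\sum_{i\notin S}z_i(1-X_i)_+=o(m/d).
\end{equation}

Fix $\eps'\in(0,1)$. Choose $\zeta<1/2$ so that Lemma \ref{lem:poisson} applies to each of the finitely many priced classes. By \eqref{eq:slack},
\begin{equation}\label{eq:outside}
\sum_{i\notin S\cup W}z_i=o(m/d).
\end{equation}
Consider a priced class $c$. Since $\Delta_j=Y_j+\ell_j$, equations \eqref{eq:slack} and \eqref{eq:outside} give $\avg_{j\in J}|Y_j+\ell^W_j|=o(1)$. As $Y_j+\ell_j^W$ is bounded below, the left side of \eqref{eq:poisson} is at most $1+o(1)$. Also, if $\bar Y$ is the average of $Y_j$ over $J$, then
\[
\bar Y+\frac1{|J|}\sum_{i\in W}d_{i,c}z_i=o(1).
\]
Therefore \eqref{eq:poisson} becomes
\[
\Bigl(\avg_{j\in J}e^{-(Y_j-\bar Y)}\Bigr)\exp\Bigl(\frac1{|J|}\sum_{i\in W}d_{i,c}\,(z_i-1+e^{-z_i})\Bigr)\le1+\eps'+o(1).
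\]
On a bounded interval, $e^{-x}-1+x$ is at least a positive multiple of $x^2$. In particular both factors are at least $1$, and for small $\eta$ we obtain
\begin{equation}\label{eq:two}
\sum_{i\in W}d_{i,c}z_i^2=O(\eps')\,m,\qquad\sum_{j\in J}(Y_j-\bar Y)^2=O(\eps')\,m ,
\end{equation}
with constants independent of $\eps'$ and $\zeta$.

Multiply the first estimate by $\varphi_c$ and sum over $c$. For $i\in W$ we have $\sum_c\varphi_cd_{i,c}=dX_i\ge d/2$. Together with \eqref{eq:outside}, this gives $\sum_{i\notin S}z_i^2=O(\eps')m/d$.

Now use the second estimate with $c=(1,0)$. A check of this class has a single neighbor $i\in S$, and $Y_j=z_i-1$. So
\[
\sum_{i\in S}d_{i,c}(z_i-1-\bar Y)^2=O(\eps')\,m .
\]
By typicality we may replace $d_{i,c}$ by $d\pi^+(c)$, at a cost of $o(m)$. Hence $\sum_{i\in S}(z_i-\bar z)^2=O(\eps')m/d$. Since $\bar z\ge2t$, only $O(\eps')m/d$ bits of $S$ have $z_i<t$. Taking $\eps'$ small completes the proof.
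\end{proof}

\section{Iterative Reweighted LP Algorithms and Their Thresholds}

We first check that channel noise produces typical data.

\begin{lem}\label{lem:typical}
Fix $l\ge1$. Let $l$ independent regular graphs, each of check degree $k$, share the same $m$ checks, and send all their bits through the BSC$(p)$. Let the last graph have bit degree $d$ and flipped set $S$, and let $s$ be the total syndrome. Suppose that $d\to\infty$, $(\ln k)/d\to\theta$ and $kp\to\alpha$, and put $1-2\beta=e^{-2(l-1)\alpha}$. Then for every $\eta>0$ and all large $d$, the data of the last graph are w.h.p.\ $\eta$-typical. They remain $(\eta+O(\sqrt\xi))$-typical if $s$ is changed in any $\xi m$ places.
\end{lem}

\begin{proof}
As $m\to\infty$, the count $r_j$ is Binomial$(k,p)$, and $b_j$ is the parity of an independent Binomial$((l-1)k,p)$ variable. The checks of a flipped bit have independent classes of the same form, except that $r_j$ is $1+{}$Binomial$(k-1,p)$. These two laws tend to $\pi$ and $\pi^+$ as $d\to\infty$. The law of large numbers over the $d$ checks of a bit, and concentration of local counts, give typicality.

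Changing $s$ on a set $C$ of size $\xi m$ changes the fourth quantity in the definition by at most $2\xi$. It changes the fifth by at most $\frac2m\sum_{j\in C}r_j$. This is $O(\sqrt\xi)$ by the Cauchy--Schwarz inequality, since $\sum_jr_j^2=O(m)$ w.h.p.
\end{proof}

\subsection{Two Programs Attain the BP Threshold}

\begin{alg}\label{alg:two}\leavevmode
\begin{enumerate}
\item Solve $\mathrm{LP}(\lambda)$ with $\lambda\equiv1$, and let $z$ be any minimizer.
\item Let $L$ index the $\lfloor pn\rfloor$ largest entries of $z$.
\item Solve $\mathrm{LP}(\lambda)$ with $\lambda=-1$ on $L$ and $\lambda=1$ elsewhere.
\end{enumerate}
\end{alg}

This is the decoder analyzed in \cite{KDHVB}. (The listing there says ``smallest'' in the selection step, but the proofs use the largest entries, as we do.)

\begin{thm}\label{thm:two}
Fix $\theta,\alpha>0$, and define $\alpha_\theta$ by $I(\alpha_\theta)=\theta$. Consider $(d,k)$-regular ensembles with $d\to\infty$ and $(\ln k)/d\to\theta$, used on the BSC with $p=\alpha/k$. For all large $d$ the following hold.
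\begin{enumerate}
\item[(a)] If $\alpha<\alpha_\theta$, then Algorithm \ref{alg:two} succeeds w.h.p.
\item[(b)] If $\alpha>\alpha_\theta$, then after any fixed number of iterations the limiting bit error probability of BP is at least $(1-d^{-1/2})p$.
\item[(c)] If $\alpha>1$, then plain LP decoding fails w.h.p.
\end{enumerate}
\end{thm}

Since $I(\alpha)\sim2e^{-4\alpha}$ for large $\alpha$, we have $\alpha_\theta\sim\frac14\ln(1/\theta)$ as $\theta\to0$. Thus one extra program can multiply the actual threshold by any prescribed factor.

\begin{proof}
For (a), Lemma \ref{lem:exp} shows that w.h.p.\ the graph is $\gamma$-expanding, with $\gamma$ depending only on $\theta$. Apply Lemma \ref{lem:typical} with $l=1$, and then Theorem \ref{thm:dev} with $\beta=0$. Its hypothesis is $\theta<I(\alpha)$, which holds. Since $|S|=pn+o(n)$ w.h.p., a small choice of $\eps$ in \eqref{eq:top} gives $d\,|L\triangle S|\le\gamma m/3$. Lemma \ref{lem:fcp} now applies to step 3.

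Part (b) is proved in Appendix \ref{app:bp}. Part (c) is the bound of \cite{VK} recalled in Section \ref{sec:background}.
\end{proof}

\subsection{Capacity at High Rates}

A regular code has to work at the full noise level from the start. We now give the bits unequal degrees, so that the removal of one group of errors makes the next group visible.

Fix $\delta\in(0,1/2)$ and an integer $K$. For small $p$ put
\[
k=\lfloor\delta/p\rfloor,\qquad\theta_l=(1-\delta)I(l\delta),\qquad d^{(l)}=\lceil(\ln k)/\theta_l\rceil\qquad(1\le l\le K).
\]
The \emph{layered ensemble} has $m$ checks and $K$ blocks of bits. Block $l$ has $n_l=mk/d^{(l)}$ bits, joined to the checks by an independent $(d^{(l)},k)$-regular graph. Every check has degree $Kk$.

\begin{alg}\label{alg:layer}\leavevmode
\begin{enumerate}
\item Set $L=\emptyset$.
\item For $l=K,K-1,\dots,1$, solve $\mathrm{LP}(\lambda)$ with weight $1$ on block $l$, weight $-\infty$ on $L$, and weight $+\infty$ elsewhere. Add to $L$ the $\lfloor pn_l\rfloor$ bits of block $l$ with the largest deviations.
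\item Solve $\mathrm{LP}(\lambda)$ with $\lambda_i=-d_i$ on $L$ and $\lambda_i=d_i$ elsewhere.
\end{enumerate}
\end{alg}

After the frozen bits are eliminated, the program in step 2 is plain LP decoding for the graph of block $l$, with syndrome $H(e+1_L)$. Ties may be broken by any rule that depends only on this reduced program.

\begin{thm}\label{thm:cap}
For every $\eps\in(0,1/2)$ there are $\delta$, $K=O(\eps^{-1}\log^2(1/\eps))$ and $p_0>0$ such that, for all $p\in(0,p_0)$, the layered ensemble has rate at least $1-(1+\eps)h(p)$ and Algorithm \ref{alg:layer} succeeds w.h.p.\ on the BSC$(p)$.
\end{thm}

\begin{proof}
We first compute the rate. As $p\to0$,
\[
\frac mn=\Bigl(k\sum_l\frac1{d^{(l)}}\Bigr)^{-1}=(1+o(1))\,\frac{p\ln(1/p)}{\delta\sum_l\theta_l}=(1+o(1))\,\frac{h(p)\ln2}{(1-\delta)\,\delta\sum_lI(l\delta)} .
\]
Since $I$ is decreasing, \eqref{eq:area} gives
\[
\delta\sum_{l=1}^KI(l\delta)\ge\int_\delta^{(K+1)\delta}I(\alpha)\,d\alpha\ge\ln2-O\bigl(\delta\ln(1/\delta)\bigr)-O(e^{-4K\delta}).
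\]
Take $\delta$ to be a small multiple of $\eps/\ln(1/\eps)$, and $K\delta$ a large multiple of $\ln(1/\eps)$. Then $m/n\le(1+\eps)h(p)$ for small $p$.

By Lemma \ref{lem:exp}, w.h.p.\ the graph is $\gamma$-expanding, with $\gamma$ independent of $p$. Let $S_l$ and $L_l$ be the parts of $S$ and $L$ in block $l$. We will show that w.h.p.
\begin{equation}\label{eq:ind}
d^{(l)}\,|L_l\triangle S_l|\le\eps_lm\qquad(1\le l\le K),
\end{equation}
for constants with $\sum_l\eps_l\le\gamma/3$. Lemma \ref{lem:fcp} then completes the proof.

For block $l$ we use Theorem \ref{thm:dev} with the parameters $\alpha=\delta$, $1-2\beta=e^{-2(l-1)\delta}$ and $\theta=\theta_l$. Then $1-2q=e^{-2l\delta}$, so $D(1-q\,\|\,q)=I(l\delta)>\theta_l$, as required. Choose the constants in the order $l=1,2,\dots,K$. Given $\eps_l$, Theorem \ref{thm:dev} and \eqref{eq:top} supply a tolerance $\eta_l$ that yields \eqref{eq:ind} for block $l$. We require all later constants to be so small that $\sum_{l'>l}\eps_{l'}$ is at most a small multiple of $\eta_l^2$.

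Now argue in the order of decoding, and suppose that \eqref{eq:ind} holds for all $l'>l$. The syndrome in round $l$ differs from that of the errors in blocks $1,\dots,l$ in at most $\sum_{l'>l}\eps_{l'}m$ places. By Lemma \ref{lem:typical}, for small $p$ the data of block $l$ are w.h.p.\ $\eta_l$-typical. These data are determined by the noise, the edges at flipped bits, and the graphs of the blocks $l'>l$, because block $l$ was frozen in all earlier rounds. Conditionally on this information, the remaining sockets of block $l$ are matched uniformly. So Theorem \ref{thm:dev} applies, and gives \eqref{eq:ind} for block $l$.
\end{proof}

\subsection{Capacity for Every Crossover Probability}

For fixed $p$ we use random weights to pass soft information. Let all checks have degree $k\ge3$, and let bit $i$ be flipped with known probability $p_i$. Here $p_i=p$ for a transmitted bit. A spatially coupled code is obtained by shortening, and we attach to each shortened socket its own bit, with $y_i=0$ and $p_i=0$. These bits remain variables of the programs, and are frozen only in the last one.

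Call a check $j$ \emph{clean} if it has no parallel edges and no other check has two edges into $N(j)$. Color the clean checks with a bounded number of colors, so that checks of the same color are at distance more than $4$. The coloring depends only on the code.

\begin{alg}\label{alg:random}
Fix integers $T$ and $N$. Each bit $i$ stores numbers $U_{ij}=p_i$ and $R_{ij}=1/2$ for $j\in N(i)$.
\begin{enumerate}
\item For each color and each $v\in\{1,\dots,k\}$, repeat the following $N$ times. At every check $j$ of this color, each neighbor $i$ other than the $v$-th draws $Z_i\sim\mathrm{Bernoulli}(U_{ij})$ and takes weight $1-2Z_i$. All other weights are zero. Solve $\mathrm{LP}(\lambda)$. After the $N$ trials, the $v$-th neighbor $i$ of $j$ sets $R_{ij}$ to the mean of its $N$ deviations.
\item Each bit updates
\[
U_{ij}=\frac{p_i\prod_{j'}R_{ij'}}{p_i\prod_{j'}R_{ij'}+(1-p_i)\prod_{j'}(1-R_{ij'})},
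\]
where $j'$ ranges over $N(i)\setminus j$ and $0/0$ is read as $1/2$.
\item Perform steps 1 and 2 a total of $T$ times. Let $L$ be the set of transmitted bits for which the same ratio, taken over all $j'\in N(i)$, exceeds $1/2$. Solve the last program.
\end{enumerate}
\end{alg}

\begin{thm}\label{thm:all}
Consider a regular or spatially coupled $(d,k)$ ensemble with $k>d\ge6$, and let $p$ be such that its density evolution converges to zero error. There are $T$ and $N$, independent of the block length, for which Algorithm \ref{alg:random} succeeds w.h.p. Consequently, for every $p\in(0,1/2)$ and $\eps>0$, there are LDPC codes of rate at least $1-h(p)-\eps$ that are decoded w.h.p.\ by a constant number of reweighted linear programs.
\end{thm}

\begin{proof}
Consider one program in step 1. Set $z_i=Z_i$ on the bits of nonzero weight. At each check $j$ of the active color, give the $v$-th neighbor the binary value that makes the parity equal to $s_j$. Set all other entries to $1/2$. Every inactive check then has at least $k-1\ge2$ entries equal to $1/2$, so $z\in\cP(s)$ by \eqref{eq:facets}.

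This point minimizes each term of the objective separately. Hence every minimizer has $z_i=Z_i$ on the weighted bits, and check $j$ forces its $v$-th neighbor to equal $s_j+\sum_iZ_i\bmod 2$, with the sum over its other neighbors. The conditional mean of this value is the BP check message, in syndrome form. Step 2 is the BP variable update.

All but $o(n)$ bits have a tree as their neighborhood of depth $2T+4$. On a tree, exact BP never meets $0/0$, since the observed syndrome has positive probability. So its output is continuous under small perturbations of the messages, and there are finitely many possible neighborhoods. As $N\to\infty$, the ratio in step 3 therefore converges in probability to the BP posterior after $T$ iterations. Choosing first $T$ and then $N$ large makes $\E|L\triangle S|/n$ as small as we wish. Since $|L\triangle S|$ is a local count, the same holds w.h.p.

Lemma \ref{lem:exp} applies to the graph of the transmitted bits. In the coupled case we first condition on the spatial position to which each edge goes, and let $\Theta$ depend on the ensemble. Lemma \ref{lem:fcp} then shows that the last program succeeds. The final statement follows from the theorem of \cite{KRU} quoted in Section \ref{sec:background}.
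\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:limit}}\label{app:limit}

\paragraph{The load profile.} Both $\beta$ and $\Prob(r\text{ odd})$ are at most $q$. Hence
\[
\Prob(g(a)>0)\le\Prob(s_c=1\text{ or }b=1)\le q+q^2 .
\]
For $0<q<1/2$,
\[
-\ln(q+q^2)-D(1-q\,\|\,q)=2q\ln\frac1q-\ln(1+q)-(1-2q)\ln(1-q)\ge2q\ln2-q>0 .
\]
Assume for now that $(\beta,a)\ne(0,1)$, so that $\E g(a)>0$. Then $\Ent(g(a))\ge-\ln\Prob(g(a)>0)>\theta$.

Consider $\mu=\max\{g(a),w\}$, for $w$ between $0$ and the supremum of $g(a)$ on the support of $\pi$. The quantity $\Ent(\mu)$ is jointly continuous in $(a,w)$. With $\nu=\pi\mu/\E\mu$, its derivative in $w$ is, except at countably many points,
\[
\frac{\Prob(g(a)<w)}{\E\mu}\,\bigl(\ln w-\E_\nu\ln\mu\bigr)<0 .
\]
So it decreases strictly from a value above $\theta$ to $0$. There is thus a unique $w=w(a)>0$ with $\Ent(\mu)=\theta$, and $w(a)$ is continuous. Call this profile $\mu_a$, and define $V(a)=\alpha a+\E\mu_a$. This gives (i).

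\paragraph{The prices.} Put $\tau=\E_\nu\ln(\mu_a/w)>0$. Let $\varphi=\tau^{-1}\ln(\mu_a/w)$ on the support of $\pi$, and $\varphi=0$ elsewhere. Then
\[
\E_\nu\varphi=1,\qquad\ln\E e^{\tau\varphi}=\ln(\E\mu_a/w)=\tau-\theta .
\]
If $\varphi_c>0$, then $\mu_a(c)=g_c(a)>w$, and we choose the inequality that attains $g_c(a)$. For $r\ge1$ the choice is unique, since the two nonzero terms in $g_c(a)$ cannot both be positive. For $r=0$ the two inequalities coincide. This defines a price system for each $a$. Its slope $F(a)$ is continuous by dominated convergence. Its line takes the value $\alpha a+\E[\varphi\mu_a]=V(a)$ at $a$.

For any other $a'$, the variational formula for relative entropy gives
\[
\tau\,\frac{\E[\varphi\mu_{a'}]}{\E\mu_{a'}}\le\Ent(\mu_{a'})+\ln\E e^{\tau\varphi}=\tau .
\]
Since $\mu_{a'}\ge u-\sigma ra'$ on the priced classes, it follows that
\begin{equation}\label{eq:subgrad}
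V(a')\ge\alpha a'+\E[\varphi(u-\sigma ra')]=V(a)+F(a)(a'-a).
\end{equation}

If $\beta=0$ and $1/3\le a<1$, then $g(a)=(1-a)1_{\{c=(1,0)\}}$ on the support of $\pi$. The price system is then independent of $a$, and it is supported on $(1,0)$. We use it also at $a=1$, and put $V(1)=\alpha$. So in all cases $V$ and $F$ are continuous on $[0,1]$. By \eqref{eq:subgrad}, $V$ is convex with derivative $F$.

\paragraph{The two price systems.} At $a=0$ we have $g_c(0)=s_c$, and we use \eqref{eq:U} throughout. Let $q^*=\nu(s_c=1)$. Then $q^*>q$, $D(q^*\|q)=\theta$ and $\varphi_c=s_c/q^*$ on the support of $\pi$. The hypothesis on $\theta$ gives $q^*<1-q$. Since $\E[rs_c]=\alpha(1-q)$,
\[
F(0)=\alpha\Bigl(1-\frac{1-q}{q^*}\Bigr)<0 .
\]
This proves (ii).

Let $a^*$ minimize $V$. Then $a^*>0$ and $V(a^*)<V(0)$. Either $F(a^*)=0$, or $a^*=1$ and $F(a^*)\le0$. In both cases the line at $a^*$ is at least $V(a^*)$ on $[0,1]$.

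If $\beta>0$, then at $a=1$ every priced class with $r\ge1$ uses \eqref{eq:B}, so $F(1)\ge\alpha>0$. Thus $a^*=1$ occurs only for $\beta=0$, where the support is $\{(1,0)\}$. If $a^*<1$, then $g_c(a^*)=0$ for large $r$, so the support is finite. Since $F(a^*)<\alpha$, some class with $r\ge1$ is priced through \eqref{eq:U}. Hence $1-a^*\ge1-ra^*>w$, and the class $(1,0)$ is priced. This proves (iii). \qed

\section{Proof of Lemma \ref{lem:primal}}\label{app:primal}

Fix $a\in(0,1)$ and $\eps\in(0,1)$. Take $\mu$ from Lemma \ref{lem:limit}(i), and let $w=\inf\mu$ and $\tilde\mu=\mu+\eps$. By convexity of relative entropy, $\Ent(\tilde\mu)<\theta$. Choose $\kappa>0$ with $\Ent(\tilde\mu)+3\kappa\le\theta$. Write $\mu_j$ and $\tilde\mu_j$ for the values at the class of $j$, and put
\[
M=\sum_j\rho_j\tilde\mu_j=\E\mu+\eps+o(1).
\]
Set $z_i=a$ on $S$. For $i\notin S$ define
\[
\hat z_i=\frac Mk\prod_{j\in N(i)}\frac{\tilde\mu_j}M,\qquad z_i=\hat z_i\,1_{\{\hat z_i\le e^{-\kappa d}\}} .
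\]
The mean of $\hat z_i$ tends to $M/k$ as $m\to\infty$, and $n/k=m/d$. So w.h.p.\ $\sum_iz_i\le(V(a)+\eps+o(1))m/d$.

\paragraph{Most checks receive enough load.} Consider a check $j$ with $r_j\le\sqrt k$. In the limit $m\to\infty$, its load is a sum of $k-r_j$ independent terms in $[0,e^{-\kappa d}]$. Each term has mean
\[
\frac{\tilde\mu_j}k\,\tilde\Prob(\hat z_i\le e^{-\kappa d}),
\]
where under $\tilde\Prob$ the other $d-1$ checks of $i$ are drawn independently from the law $\rho\tilde\mu/M$. The function $\ln\tilde\mu$ is bounded. So by Chebyshev's inequality, $\ln\hat z_i=d(\Ent(\tilde\mu)-\theta+o(1))$ with $\tilde\Prob$-probability $1-o(1)$.

Thus $\ell_j$ has mean $\mu_j+\eps-o(1)$ and variance at most $2e^{-\kappa d}$. It follows that $\Prob(\ell_j<\mu_j)=O(e^{-\kappa d})$. Only $O(m/\sqrt k)$ checks have $r_j>\sqrt k$. Hence w.h.p.\ only $o(m/d)$ checks have $\ell_j<\mu_j$.

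For each such check with $r_j\le k/2$, add $2/k$ to each of its neighbors outside $S$. This costs $o(m/d)$ in total. Now $\ell_j\ge\mu_j$ whenever $r_j\le k/2$. Every entry outside $S$ is at most $e^{-\kappa d}+2d/k$, which is below $w/2$ for small $\eta$.

\paragraph{Feasibility.} We verify \eqref{eq:facets} at a check $j$. If $r_j>k/2$, the entries in $S$ contribute at least $r_j\min\{a,1-a\}\ge1$ to the distance from any binary vector. Otherwise, let $v$ be a binary vector of the wrong parity. There are three cases.
\begin{itemize}
\item Suppose $v$ has a $1$ at some $i\notin S$. The distance is at least $(1-z_i)+(\ell_j-z_i)\ge1$, because $\ell_j\ge w\ge2z_i$.
\item Suppose $v$ takes both values on $S$. The distance is at least $a+(1-a)=1$.
\item Otherwise $v$ is the zero vector or the indicator of $S$. The required inequality is then \eqref{eq:U} or \eqref{eq:B}, and it holds because $\ell_j\ge\mu_j\ge g_c(a)$, where $c$ is the class of $j$.
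\end{itemize}
So $z\in\cP(s)$. Since $V$ is continuous, letting $a\to a^*$ and $\eps\to0$ proves the lemma. \qed

\section{Proof of Lemma \ref{lem:poisson}}\label{app:poisson}

Let $\Phi(z)$ be the left side of \eqref{eq:poisson}, and let $\Psi(z)$ be the right side without the term $-\eps'$. Both depend only on the entries in $S\cup W$.

Condition on the class of the endpoint of every edge. This determines $W$ and the numbers $d_{i,c}$. By Lemma \ref{lem:dual} we may assume that $|S\cup W|\le2(m/d)e^{2\tau\zeta d}$. The edges from outside $S$ into $J$ are still matched uniformly to the free sockets of $J$. Each check of $J$ has the same number $k'=k-r$ of free sockets, and $|J|=(\pi(c)+o(1))m$.

\paragraph{Grid vectors.} Fix an integer $Q\ge1$. A \emph{grid vector} is a vector in $[0,1]^{S\cup W}$ whose entries are multiples of $1/Q$ and have sum at most $4Bm/d$. With $N=\lceil4BQm/d\rceil$, the number of grid vectors is at most
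\begin{equation}\label{eq:count}
\binom{|S\cup W|+N}{N}\le\exp\bigl(N(3+2\tau\zeta d)\bigr)=\exp\bigl((8BQ\tau\zeta+o(1))\,m\bigr).
\end{equation}

Fix a grid vector $z$. At most $dN$ edges join its support in $W$ to $J$. Suppose first that these edges choose their checks in $J$ independently and uniformly. Then
\[
\E\Phi(z)=\Bigl(\avg_{j\in J}e^{-Y_j}\Bigr)\prod_{i\in W}\Bigl(1-\frac{1-e^{-z_i}}{|J|}\Bigr)^{d_{i,c}}=\Psi(z)+O(1/m).
\]
Moving one edge of bit $i$ changes $\Phi$ by $O(z_i/m)$, and $\sum_id_{i,c}z_i^2\le4Bm$. By McDiarmid's inequality,
\[
\Prob\bigl(\Phi(z)<\Psi(z)-\eps'/2\bigr)\le e^{-c_1m},
\]
where $c_1>0$ does not depend on $Q$ or $\zeta$.

In the actual matching, each of these edges lands on a given check with conditional probability at most $k'/(k'|J|-dN)$. So every placement is at most $\exp(O(Q^2m/k))=e^{o(m)}$ times as likely as in the independent model. If $8BQ\tau\zeta<c_1/2$, a union bound using \eqref{eq:count} shows that w.h.p.\ $\Phi\ge\Psi-\eps'/2$ at all grid vectors.

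\paragraph{General vectors.} Let $z$ be as in the lemma. Round each entry in $S\cup W$ to an adjacent multiple of $1/Q$, independently and without bias, and call the result $z'$. Then $\operatorname{Var}z_i'\le z_i/Q$, and each $Y_j$ changes by at most $r/Q$.

W.h.p.\ only a vanishing fraction of the checks have parallel edges to bits outside $S$. At every other check the rounded load has variance at most $\ell_j^W/Q$. Since $\sum_j\ell^W_j\le Bm$, we obtain $\E|\Phi(z')-\Phi(z)|=O(Q^{-1/2})$ for large $m$.

Next consider the sum $|J|^{-1}\sum_{i\in W}d_{i,c}(1-e^{-z_i})$. By concavity, rounding does not increase its mean, and its variance after rounding tends to zero as $m\to\infty$. Finally, $\sum_iz_i'\le4Bm/d$ with probability at least $3/4$. Hence some outcome $z'$ is a grid vector with
\[
\Phi(z')\le\Phi(z)+O(Q^{-1/2}),\qquad\Psi(z')\ge\Psi(z)-O(Q^{-1/2}).
\]
The constants here do not depend on $Q$ or $\zeta$. Choose $Q$ so large that the two errors total at most $\eps'/2$. Then choose $\zeta$ as above, and finally $\eta$. \qed

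\section{Proof of Theorem \ref{thm:two}(b)}\label{app:bp}

In syndrome form, a variable message $U$ on the computation tree is the posterior probability that the bit is flipped, given the checks below it. So $\E U=p$. Put
\[
\psi=\E[U\mid e_i=1]=\E U^2/p .
\]
We show by induction on the iterations that $\psi\le d^{-1/2}$. Initially $\psi=p$.

Fix $\alpha'\in(\alpha_\theta,\alpha)$. A check receives $k-1$ independent messages $U_1,\dots,U_{k-1}$. Given these, the parity of the corresponding noise bits has bias $\xi=\prod_l(1-2U_l)$, and
\[
|\xi|\le\exp\Bigl(-2\sum_lU_l(1-U_l)\Bigr).
\]
The terms of this sum are nonnegative. Their means total $(k-1)p(1-\psi)$, which tends to $\alpha$, and their second moments total at most $\alpha\psi$. The Chernoff bound, with $e^{-x}\le1-x+x^2/2$ for $x\ge0$, gives
\[
\Prob(|\xi|>e^{-2\alpha'})\le e^{-c_2\sqrt d}
\]
for some constant $c_2>0$ and all large $d$.

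The messages entering the checks below a bit $i$ are independent of $e_i$. Given these messages, each check reports $e_i$ through an independent BSC with crossover probability $(1-|\xi|)/2$. Except with probability $de^{-c_2\sqrt d}$, all these crossover probabilities are at least $q'=(1-e^{-2\alpha'})/2$.

Let $\Lambda$ be the product of the likelihood ratios of at most $d$ such reports. For $v\in(0,1]$, the new posterior is at most $(p\Lambda/(1-p))^v$. Outside the exceptional event, the conditional mean of $\Lambda^v$ given $e_i=1$ is at most
\[
\exp\bigl(dv\,D_{1+v}(1-q'\|q')\bigr),
\]
where $D_{1+v}$ is the R\'enyi divergence. As $v\to0$ this divergence tends to $I(\alpha')<\theta$, whereas $\ln(1/p)=(\theta+o(1))d$. Fixing a small $v$, we find that the new value of $\psi$ is at most
\[
de^{-c_2\sqrt d}+e^{-c_3d}\le d^{-1/2}
\]
for some $c_3>0$ and all large $d$. This completes the induction, and the same bound holds for the final posterior, which uses all $d$ checks. The bit error probability is therefore
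\[
\E\min\{U,1-U\}\ge\E\,U(1-U)=p(1-\psi)\ge(1-d^{-1/2})\,p .\qquad\qed
\]

\end{document}
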